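\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hn}{\mathcal{H}^{n-1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Curl}{Curl}

\title[An Elementary Proof of Compactness and Structure]{An Elementary Proof of Compactness and Structure for Discrete Multi-Well Problems with $SO(n)$ Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the compactness and structure theorems of Kitavtsev, Lauteri, Luckhaus and R\"uland for discrete multi-well energies with surface scaling. No rigidity theorem is used. One integration by parts with the Piola identity gives both the strong convergence of the gradients and half a derivative in $L^2$ for their limit. A pointwise quadratic estimate then turns this half derivative into a $BV$ bound supported on the phase boundaries. The proof works in every dimension, for any number of wells, and for finite range Hamiltonians with periodic ground states.
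\end{abstract}

\maketitle

\section{Introduction}

This note gives an elementary proof of the main results of Kitavtsev, Lauteri, Luckhaus and R\"uland \cite{KLLR}. They concern discrete deformations whose multi-well energy is at most of the order of the mesh size. Along a subsequence, such deformations converge to a map whose gradient is piecewise constant on a partition of finite total perimeter.

The earlier proofs have two parts. A counting argument, the ``spin-argument'' of \cite{KLR15} and \cite{ALP17}, bounds the perimeters of the phases. The hard part is to control the rotation inside a phase, which is merely a set of finite perimeter. For this, \cite{KLR15} uses the theorem of Dolzmann and M\"uller \cite{DM95}, while \cite{ALP17} uses the geometric rigidity estimate \cite{FJM02} and the piecewise rigidity theorem \cite{CGP07}. The proof in \cite{KLLR} uses the estimates for incompatible fields from \cite{LL16}, \cite{LL17}, which in turn rest on geometric rigidity, its weak-$L^p$ version \cite{CDM14} and singular integrals. The later proof in \cite[Proposition 5.1]{AG} of the underlying inequality $|DR|\le C|\Curl R|$ for rotation fields also goes through a rigidity estimate on small cubes.

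We replace these results by two observations, each with a proof of a few lines.
\begin{itemize}
\item On a single well the cofactor map is linear. If two Lipschitz maps $v,w$ have gradients in this well on a set $E$ of finite perimeter, the Piola identity therefore bounds $\int_E|\nabla v-\nabla w|^2$, locally, by a multiple of $\|v-w\|_{L^\infty}$. Applied to two members of the sequence, this gives strong convergence. Applied to the limit $u$ and a translate of it, it gives $\int|\nabla u(\cdot+\xi)-\nabla u|^2\le C|\xi|$.
\item For $A,B$ in the wells, the symmetric part of $A^T(B-A)$ is \emph{quadratically} small in $B-A$. Hence the second derivatives of a mollification of $u$ at scale $\eps$ are bounded by $\eps^{-1}$ times the \emph{squared} oscillation of $\nabla u$ at that scale. This is exactly the quantity which the first observation controls.
\end{itemize}
The argument needs no Liouville theorem, Korn inequality, elliptic regularity or singular integral. Besides the Piola identity we quote only Lipschitz truncation and textbook facts on Sobolev and $BV$ functions. These do not involve rotations, and \cite{KLLR} uses them as well.

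The theorems are not new, and the separate devices have a history. Combining $\cof R=R$ with the Piola identity goes back to Reshetnyak \cite{Re67}. Comparing a map with its translates is Nirenberg's method; see \cite{Sv93} for differential inclusions. The quadratic gain under mollification is that of the commutator estimate of \cite{CET94}, which was applied to pull-back metrics in \cite{CDS12}. Besov regularity and commutator estimates are combined for planar differential inclusions in \cite{LLP24}. Our contribution is to show that, localized to sets of finite perimeter, these devices suffice for the whole result.

\subsection{Outline of the article}
Section \ref{sec:setup} describes the nearest neighbour model and states the main result, Theorem \ref{thm:main}. Section \ref{sec:spin} contains the spin-argument, and Section \ref{sec:proof} completes the proof. In Section \ref{sec:gen} we deduce the corresponding result for general Hamiltonians, Theorem \ref{thm:gen}.

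\section{The Set-Up and the Main Result for Nearest Neighbour Interactions}
\label{sec:setup}

\subsection{Set-up}
\label{sec:assumptions}
Throughout, $n\ge2$ and $\Omega\subset\R^n$ is a bounded Lipschitz domain. Matrices carry the Euclidean product $A:B$ and its norm. Distributional derivatives of $BV$ functions are denoted by $D$. A \emph{Caccioppoli partition} of $\Omega$ is a countable partition, up to null sets, into possibly empty sets whose perimeters in $\Omega$ have a finite sum. Constants $c,C>0$ may change from line to line and never depend on $m$.

\subsubsection{Wells}
Given distinct symmetric positive definite matrices $U_1,\dots,U_k$, put
\[
K_j:=SO(n)U_j,\qquad K:=K_1\cup\dots\cup K_k .
\]
The wells $K_j$ are disjoint, by uniqueness of the polar decomposition. We call $\nu\in S^{n-1}$ a \emph{twin normal} if $A-B=a\otimes\nu$ for some $a\in\R^n$ and some $A,B$ in different wells.

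\subsubsection{Triangulation}
For each $m$ let $\mathcal T_m$ be a family of $n$-simplices in $\overline\Omega$ with disjoint interiors, with in-radii at least $c/m$ and diameters at most $C/m$. We assume that they cover $\Omega$, or at least any given compact subset of $\Omega$ once $m$ is large. We also assume that, for some $\delta_0>0$ independent of $m$, each unit normal $b$ to a face of a simplex satisfies
\begin{equation}\label{eq:incomp}
|b\cdot\nu|\le1-\delta_0\quad\text{for all twin normals }\nu .
\end{equation}

\subsubsection{Deformation and energy}
The class $\mathcal A_m$ consists of the maps in $W^{1,\infty}(\Omega,\R^n)$ which are affine on each simplex of $\mathcal T_m$. We consider $u_m\in\mathcal A_m$ with
\begin{equation}\label{eq:energy}
\int_\Omega\dist^2(\nabla u_m,K)\,dx\le Cm^{-1}.
\end{equation}

\subsubsection{Remarks on the assumptions}
This covers the setting of \cite[Section 2]{KLLR}, where the twin normals are the vectors $\pm b_{ij}^{\pm}$. The energy there is $\int_\Omega h(\nabla u_m)\,dx\le Cm^{-1}$ with $h(\nabla u_m)\ge c\dist^2(\nabla u_m,K)$, and it enters only through \eqref{eq:energy}. We do not need the wells to be rank-one connected. The passage to a subsequence below is clearly necessary; in \cite{KLLR} it is made in the proof.

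\subsection{The main result}

\begin{thm}[{\cite[Theorem 1]{KLLR}}]\label{thm:main}
In the setting of Section \ref{sec:assumptions}, let $u_m\in\mathcal A_m$ satisfy \eqref{eq:energy}. Then, along a subsequence, $\nabla u_m\to\nabla u$ in $L^2(\Omega)$, where $u\in W^{1,\infty}(\Omega,\R^n)$ and $\nabla u\in BV(\Omega,K)$. Moreover, there are Caccioppoli partitions $\{\Omega_j\}$ and $\{\Omega_{j,i}\}$ of $\Omega$, with characteristic functions $\chi_j$ and $\chi_{j,i}$, and rotations $R_{j,i}\in SO(n)$ such that
\begin{equation}\label{eq:structure}
\nabla u=\sum_{j=1}^k\sum_{i=1}^\infty R_{j,i}U_j\chi_{j,i},\qquad
\chi_j=\sum_{i=1}^\infty\chi_{j,i},\qquad
\sum_{j=1}^k\sum_{i=1}^\infty|D\chi_{j,i}|(\Omega)<\infty .
\end{equation}
\end{thm}

\section{The ``Spin-Argument''}
\label{sec:spin}

The argument of this section is that of \cite{KLR15}, \cite{ALP17} and \cite{KLLR}. We shorten it a little by assigning a phase to every point. Let $\chi_{j,m}$ be the characteristic function of the set on which $K_j$ is the well closest to $\nabla u_m$, with ties resolved in favour of the smallest index.

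\begin{prop}\label{prop:spin}
There is $P<\infty$ such that $\sum_j|D\chi_{j,m}|(V)\le P$ for each open $V\Subset\Omega$ and all sufficiently large $m$.
\end{prop}

\begin{proof}
Write $\Pi_b:=I-b\otimes b$. The triples $(A,B,b)$ with $A,B$ in different wells and $b\in S^{n-1}$ satisfying \eqref{eq:incomp} form a compact set. On it $(A-B)\Pi_b\neq0$, since $b$ is not a twin normal. Thus $|(A-B)\Pi_b|\ge\bar d$ on this set for some $\bar d>0$.

Suppose that two simplices of different phases share an interface with normal $b$. Let $F,F'$ be the values of $\nabla u_m$ on them, and let $A,B$ be closest points to $F,F'$ in the respective wells. Continuity of $u_m$ gives $(F-F')\Pi_b=0$, so
\[
\bar d\le|(A-B)\Pi_b|\le\dist(F,K)+\dist(F',K).
\]
Hence every interface between phases lies on the boundary of a simplex on which $\dist(\nabla u_m,K)\ge\bar d/2$. By \eqref{eq:energy} there are at most $Cm^{n-1}$ such simplices, and the boundary of each has area at most $Cm^{1-n}$.
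\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

\subsection{A compactness result for phases of bounded perimeter}
\label{sec:continuum}
The triangulation plays no further role. In this subsection $U_1,\dots,U_k$ are arbitrary invertible matrices, so that any two of the wells $K_j=SO(n)U_j$ are either equal or a positive distance apart.

\begin{prop}\label{prop:cont}
Let $1<p<\infty$ and $u_m\in W^{1,p}_{loc}(\Omega,\R^n)$. Let $\chi_{1,m},\dots,\chi_{k,m}$ be characteristic functions on $\Omega$ with sum $1$. Suppose that, for some $P<\infty$ and every open $V\Subset\Omega$,
\begin{equation}\label{eq:hyp}
\limsup_{m\to\infty}\sum_j|D\chi_{j,m}|(V)\le P,\qquad
\sum_j\int_V\chi_{j,m}\dist^p(\nabla u_m,K_j)\,dx\to0 .
\end{equation}
Then, along a subsequence and for suitable $c_m\in\R^n$, we have $\chi_{j,m}\to\chi_j$ in $L^1(\Omega)$ and $u_m-c_m\to u$ in $W^{1,p}_{loc}(\Omega)$. The limit satisfies $u\in W^{1,\infty}(\Omega,\R^n)$, $\nabla u\in BV(\Omega,K)$ and \eqref{eq:structure}, where the last sum is at most $2P$.
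\end{prop}

We write $f_\eps:=f*\rho_\eps$, where $\rho_\eps$ is a standard mollifier supported in $B_\eps(0)$. Besides the basic properties of $BV$ functions in \cite[Sections 3.1 and 3.3]{AFP}, we use three standard facts.

\begin{itemize}
\item[(F1)] \emph{Piola identity.} If $V\subset\R^n$ is open, $v,\zeta\in W^{1,\infty}(V,\R^n)$ and $\zeta$ has compact support, then $\int_V\cof\nabla v:\nabla\zeta\,dx=0$.
\item[(F2)] \emph{Lipschitz truncation} (see e.g.\ \cite[Proposition A.1]{FJM02}). If $V$ is a ball, $u\in W^{1,p}(V,\R^n)$ and $\lambda>0$, then there is $v\in W^{1,\infty}(V,\R^n)$ such that, with $C=C(V,p)$,
\[
|\nabla v|\le C\lambda,\qquad\int_V|\nabla u-\nabla v|^p\,dx\le C\int_{V\cap\{|\nabla u|>\lambda\}}|\nabla u|^p\,dx .
\]
\item[(F3)] \emph{Piecewise constant functions.} Let $f\in BV(\Omega,\R^N)$ be bounded, and let $Df$ be concentrated on a Borel set $S$ with $\Hn(S)<\infty$. Then $f$ is constant on each set of a Caccioppoli partition of total perimeter at most $2\Hn(S)$. This follows from \cite[Theorems 4.17 and 4.23]{AFP}: the diffuse part of $Df$ does not charge $S$ by \cite[Proposition 3.92]{AFP}, so it vanishes, and the jump set lies in $S$ up to an $\Hn$-null set.
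\end{itemize}

The next two lemmas are the two observations from the introduction.

\begin{lem}\label{lem:compare}
Let $V\subset\R^n$ be open, let $E\subset V$ have finite perimeter in $V$, and let $v,w\in W^{1,\infty}(V,\R^n)$ satisfy $|\nabla v|,|\nabla w|\le L$. Then for every $j$ and every $0\le\varphi\in C^1_c(V)$,
\begin{align*}
\int_E\varphi|\nabla v-\nabla w|^2\,dx
&\le C\|v-w\|_{L^\infty(V)}\Big(\int\varphi\,d|D\chi_E|+\int|\nabla\varphi|\,|\nabla v-\nabla w|\,dx\Big)\\
&\quad+C\int_E\varphi\,\big(\dist(\nabla v,K_j)+\dist(\nabla w,K_j)\big)\,dx,
\end{align*}
where $C$ depends only on $n$, $K$ and $L$.
\end{lem}

\begin{proof}
Every $A\in K_j$ satisfies $\cof A=(\det U_j)\,AU_j^{-1}U_j^{-T}$. Therefore
\[
|(A-B)U_j^{-1}|^2=(\det U_j)^{-1}(\cof A-\cof B):(A-B)\qquad\text{for }A,B\in K_j .
\]
Both sides are polynomials in $(A,B)$. For arbitrary $|A|,|B|\le L$ they thus differ by at most $C(\dist(A,K_j)+\dist(B,K_j))$. Since $|A-B|\le C|(A-B)U_j^{-1}|$, it remains to estimate $\int_E\varphi\,M:\nabla(v-w)\,dx$, where $M:=\cof\nabla v-\cof\nabla w$.

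Put $\chi:=\chi_E$ and apply (F1) to $v$ and to $w$ with $\zeta=\varphi\chi_\eps(v-w)$. This gives
\[
\Big|\int\varphi\chi_\eps\,M:\nabla(v-w)\,dx\Big|
\le\|v-w\|_{L^\infty(V)}\int|M|\,\big(\varphi|\nabla\chi_\eps|+|\nabla\varphi|\big)\,dx .
\]
Now use $|M|\le C|\nabla v-\nabla w|\le C$ and $|\nabla\chi_\eps|\le|D\chi|*\rho_\eps$, and let $\eps\to0$.
\end{proof}

\begin{lem}\label{lem:hessian}
Let $u:B_\eps(x)\to\R^n$ be Lipschitz with $\nabla u\in K$ a.e. Then, with $C=C(n,K)$,
\[
|\nabla^2u_\eps(x)|\le\frac{C}{\eps^{n+1}}\int_{B_\eps(x)}|\nabla u(y)-A|^2\,dy\qquad\text{for every }A\in K .
\]
\end{lem}

\begin{proof}
For $A,B\in K$ we have
\[
2\sym\big(A^T(B-A)\big)=(B^TB-A^TA)-(B-A)^T(B-A).
\]
The first bracket on the right vanishes if $A$ and $B$ lie in a common well. Otherwise it is bounded, while $|B-A|\ge c$. In both cases $|\sym(A^T(B-A))|\le C|B-A|^2$. Setting $w(y):=A^T(u(y)-Ay)$ and $e:=\sym\nabla w$, we obtain $|e|\le C|\nabla u-A|^2$ a.e. The classical identity
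\[
\partial_r\partial_sw_t=\partial_re_{st}+\partial_se_{rt}-\partial_te_{rs}
\]
holds in distributions. As $A^{-1}$ is bounded on $K$, it yields
\[
|\nabla^2u_\eps(x)|\le C|\nabla^2w_\eps(x)|\le C|(e*\nabla\rho_\eps)(x)|\le\frac{C}{\eps^{n+1}}\int_{B_\eps(x)}|e|\,dy.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cont}]
By compactness and lower semicontinuity in $BV$, along a subsequence $\chi_{j,m}\to\chi_j=\chi_{\Omega_j}$ in $L^1(\Omega)$. The sets $\Omega_j$ partition $\Omega$, and
\[
\mu:=\sum_j|D\chi_j|\quad\text{satisfies}\quad\mu(\Omega)\le P .
\]

\emph{Step 1: Truncation and strong convergence.}
Fix a ball $V\Subset\Omega$ and put $\lambda:=2\max_{A\in K}|A|$. If $|F|>\lambda$, then $|F|\le2\dist(F,K)$. Hence (F2) and \eqref{eq:hyp} provide uniformly Lipschitz maps $v_m$ on $V$ with $\nabla v_m-\nabla u_m\to0$ in $L^p(V)$. Moreover,
\[
\chi_j\dist(\nabla v_m,K_j)\le\chi_{j,m}\dist(\nabla u_m,K_j)+|\nabla v_m-\nabla u_m|+C|\chi_j-\chi_{j,m}|,
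\]
and the right hand side tends to zero in $L^1(V)$. After subtracting constants and passing to a subsequence, $v_m$ converges uniformly by the Arzel\`a--Ascoli theorem. Apply Lemma \ref{lem:compare} to $v_m$, $v_{m'}$ and $E=V\cap\Omega_j$, and sum over $j$. It follows that $\nabla v_m$ is a Cauchy sequence in $L^2_{loc}(V)$. Being uniformly bounded, it converges in $L^p_{loc}(V)$, and so does $\nabla u_m$.

A diagonal argument over countably many balls and the Poincar\'e inequality give $u_m-c_m\to u$ in $W^{1,p}_{loc}(\Omega)$. By \eqref{eq:hyp}, $\nabla u\in K_j$ a.e.\ in $\Omega_j$. In particular $u\in W^{1,\infty}(\Omega,\R^n)$.

\smallskip
\emph{Step 2: Translations of the limit.}
In the rest of the proof, $C$ depends only on $n$ and $K$. Let $0\le\varphi\in C^1_c(V)$ for some open $V\Subset\Omega$. For $0<|\xi|<\dist(V,\partial\Omega)$ write
\[
f^\xi(x):=f(x+\xi),\qquad\psi_\xi(x):=\max_{0\le t\le1}\varphi(x-t\xi).
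\]
On $E_j:=V\cap\Omega_j\cap(\Omega_j-\xi)$ both $\nabla u$ and $\nabla u^\xi$ lie in $K_j$. In $V$ we also have $|u^\xi-u|\le C|\xi|$ and $|D\chi_{E_j}|\le|D\chi_j|+|D\chi_j^\xi|$. Thus Lemma \ref{lem:compare} gives
\[
\int_{E_j}\varphi|\nabla u^\xi-\nabla u|^2\,dx\le C|\xi|\Big(\int\psi_\xi\,d\mu+\int|\nabla\varphi|\,|\nabla u^\xi-\nabla u|\,dx\Big).
\]
For $x\in V\setminus\bigcup_jE_j$, the points $x$ and $x+\xi$ belong to different phases. Hence
\[
\int_{V\setminus\bigcup_jE_j}\varphi|\nabla u^\xi-\nabla u|^2\,dx\le C\sum_j\int\varphi|\chi_j^\xi-\chi_j|\,dx\le C|\xi|\int\psi_\xi\,d\mu .
\]
The last inequality is the usual translation estimate, obtained by integrating along segments for smooth functions and by mollification for $BV$ functions. As $\xi\to0$, we have $\psi_\xi\to\varphi$ uniformly and $\nabla u^\xi\to\nabla u$ in $L^1(V)$. Adding the estimates therefore yields
\begin{equation}\label{eq:half}
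\limsup_{\xi\to0}\frac1{|\xi|}\int\varphi|\nabla u^\xi-\nabla u|^2\,dx\le C\int\varphi\,d\mu .
\end{equation}

\smallskip
\emph{Step 3: The $BV$ bound and conclusion.}
Use Lemma \ref{lem:hessian} with $A=\nabla u(x)$, multiply by $\varphi(x)$ and integrate. By Fubini's theorem and \eqref{eq:half},
\begin{align*}
\limsup_{\eps\to0}\int\varphi|\nabla^2u_\eps|\,dx
&\le\limsup_{\eps\to0}\frac C{\eps^{n+1}}\int_{B_\eps(0)}\int\varphi|\nabla u^\xi-\nabla u|^2\,dx\,d\xi\\
&\le C\int\varphi\,d\mu .
\end{align*}
This holds for all $0\le\varphi\in C_c^1(\Omega)$, and $\nabla^2u_\eps\to D\nabla u$ in distributions. Consequently $\nabla u\in BV(\Omega,K)$ and
\[
|D\nabla u|\le C\mu\quad\text{as measures on }\Omega .
\]
The derivative of $f:=(\nabla u,\chi_1,\dots,\chi_k)$ is thus concentrated on the union $S$ of the reduced boundaries of the $\Omega_j$ in $\Omega$, and $\Hn(S)\le P$. By (F3), $f$ is constant on the sets of a Caccioppoli partition of total perimeter at most $2P$. Each of these sets lies in a single $\Omega_j$, and the value of $\nabla u$ on it belongs to $SO(n)U_j$. This is \eqref{eq:structure}.
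\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
By Proposition \ref{prop:spin} and \eqref{eq:energy}, Proposition \ref{prop:cont} applies with $p=2$. It gives all the assertions, except that the convergence is only in $L^2_{loc}(\Omega)$. But $|\nabla u_m-\nabla u|\le C+\dist(\nabla u_m,K)$, so for every open $V\Subset\Omega$
\[
\int_{\Omega\setminus V}|\nabla u_m-\nabla u|^2\,dx\le C|\Omega\setminus V|+Cm^{-1}.
\]
Letting $V$ exhaust $\Omega$ gives convergence in $L^2(\Omega)$.\qed

\section{Generalizations}
\label{sec:gen}

Proposition \ref{prop:cont} also covers the finite range Hamiltonians of \cite[Section 5]{KLLR}. As in that paper, the periodic oscillations of the ground states are first removed by averaging.

\subsection{Setting}
For $X:\Z^n\to\R^n$ let $\nabla_dX(i)$ be the matrix with columns $X(i+e_r)-X(i)$, $r=1,\dots,n$. Fix a finite set $\Lambda\subset\Z^n$ and a function $h:(\R^n)^\Lambda\to[0,\infty)$. For $S\subset\Z^n$ put
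\[
H(X,S):=\sum_{z:\ z+\Lambda\subset S}h\big((X(z+i))_{i\in\Lambda}\big),\qquad H_m(X):=m^{-n}H(X,\Z^n\cap m\Omega).
\]
We make two assumptions.

\begin{itemize}
\item[(H1)] There are an integer $L_0\geq 1$ and maps $Z_1,\dots,Z_k:\Z^n\to\R^n$, the ground states, with the following properties. Each $\nabla_dZ_l$ is periodic in every coordinate direction, with periods at most $L_0$. Its mean $U_l$ over a period cell is invertible. For $l\ne l'$ the orbits $SO(n)\nabla_dZ_l(i)$ and $SO(n)\nabla_dZ_{l'}(i)$ differ for some $i\in\{0,\dots,L_0\}^n$.
\item[(H2)] There are $p\in(1,\infty)$, $c>0$ and a finite box $\tilde\Lambda\subset\Z^n$ containing $\Lambda$ and $\{0,\dots,2L_0\}^n$ such that $H(X,z+\tilde\Lambda)\ge c\,\kappa(z)^p$ for all $X$ and all $z$ with $z+\tilde\Lambda\subset m\Omega$. Here
\begin{equation}\label{eq:kappa}
\kappa(z):=\min_{1\le l\le k}\ \min_{R\in SO(n)}\ \max_{i\in z+\tilde\Lambda}|\nabla_dX(i)-R\nabla_dZ_l(i)| .
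\end{equation}
\end{itemize}
These are the conditions (H1)(a),(c),(d) and (H2) of \cite{KLLR}; the other assumptions made there are not needed. Different ground states may have the same mean gradient, which is why coinciding wells were allowed in Section \ref{sec:continuum}.

Fix a triangulation of $\R^n$ with vertex set $\Z^n$ and simplices of uniformly bounded diameter. The \emph{interpolation of $X$ at scale $1/m$} is the map $x\mapsto m^{-1}X(mx)$, where $X$ is extended affinely to each simplex.

\subsection{The main result}

\begin{thm}[{\cite[Section 5.2]{KLLR}}]\label{thm:gen}
Assume (H1) and (H2). Let $X_m:\Z^n\to\R^n$ satisfy $H_m(X_m)\le Cm^{-1}$, and let $u_m$ be the interpolation of $X_m$ at scale $1/m$. Then, along a subsequence and for suitable $c_m\in\R^n$,
\[
u_m-c_m\rightharpoonup u\quad\text{in }W^{1,p}_{loc}(\Omega,\R^n).
\]
The limit lies in $W^{1,\infty}(\Omega,\R^n)$, its gradient lies in $BV(\Omega)$, and \eqref{eq:structure} holds with the mean gradients $U_1,\dots,U_k$.
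\end{thm}

The constants $c_m$, which are implicit in \cite{KLLR}, are necessary for translation invariant energies. The proof identifies $\Omega_l$ as the limit of the regions in which $Z_l$ is the closest ground state.

\subsection{Proofs}
Given $X$, choose minimizers $l(z)$, $R(z)$ in \eqref{eq:kappa} and set $G_z:=R(z)\nabla_dZ_{l(z)}$. These matrix fields on $\Z^n$ are uniformly bounded. The spin-argument now takes the following form.

\begin{lem}\label{lem:neighbours}
If $z,z'\in\Z^n$ and $|z-z'|=1$, then, with $C$ independent of $X$, $z$ and $z'$,
\[
\mathbf 1_{\{l(z)\ne l(z')\}}+\sup_{i\in\Z^n}|G_z(i)-G_{z'}(i)|\le C\big(\kappa(z)+\kappa(z')\big).
\]
\end{lem}

\begin{proof}
The boxes $z+\tilde\Lambda$ and $z'+\tilde\Lambda$ share a lattice cube $Q$ with $2L_0$ sites per side. On it, $|G_z-G_{z'}|\le\kappa(z)+\kappa(z')$. If $l(z)=l(z')=l$, averaging over a period cell in $Q$ gives $|(R(z)-R(z'))U_l|\le\kappa(z)+\kappa(z')$. The claim follows because $U_l$ is invertible.

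If $l(z)\ne l(z')$, it suffices to bound $\kappa(z)+\kappa(z')$ from below by a positive constant. Only finitely many orbits $SO(n)\nabla_dZ_l(i)$ occur, and distinct ones are a positive distance apart. So it is enough to show that $f(i):=SO(n)G_z(i)$ and $g(i):=SO(n)G_{z'}(i)$ differ somewhere in $Q$.

This is a weak form of the periodicity theorem of Fine and Wilf \cite{FW65}. Suppose that along a coordinate line $f$ and $g$ have periods $a,b\le L_0$ and agree at the sites $t,\dots,t+a+b-1$. Then
\[
f(t+a+b)=f(t+b)=g(t+b)=g(t)=f(t)=f(t+a)=g(t+a)=g(t+a+b).
\]
By induction in both directions they agree on the whole line. If $f=g$ on $Q$, treating one coordinate after the other therefore gives $f=g$ on $\Z^n$, which contradicts (H1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
We use the notation above for $X=X_m$. Each term of the Hamiltonian occurs in at most $\#\tilde\Lambda$ of the sums $H(X,z+\tilde\Lambda)$. Hence (H2) gives
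\begin{equation}\label{eq:sum}
\sum_{z:\ z+\tilde\Lambda\subset m\Omega}\kappa(z)^p\le Cm^{n-1}.
\end{equation}
Fix an open set $V\Subset\Omega$. All sites used below are within a fixed distance of $mV$, so they occur in \eqref{eq:sum} once $m$ is large. The constants do not depend on $V$.

\smallskip
\emph{Step 1: The phases.}
Let $\chi_{l,m}$ be the characteristic function of the union of the cubes $q_z:=m^{-1}(z+[0,1)^n)$ with $l(z)=l$. By Lemma \ref{lem:neighbours}, every face between different phases belongs to a cube with $\kappa(z)\ge c$. By \eqref{eq:sum}, at most $Cm^{n-1}$ such faces meet $V$. This proves the perimeter bound in \eqref{eq:hyp}.

\smallskip
\emph{Step 2: Averaging.}
Let $N$ be a common multiple of all periods, and let $v_m$ be the interpolation at scale $1/m$ of
\[
\overline X(i):=N^{-n}\sum_{s\in\{0,\dots,N-1\}^n}X(i+s).
\]
Fix an integer $r_0$ such that, for every $z$, all vertices $i$ of the simplices meeting $z+[0,1]^n$ satisfy $|i-z|_\infty\le r_0$. Put $\hat\kappa(z):=\sum_{|i-z|_\infty\le r_0+N}\kappa(i)$. Since $0\in\tilde\Lambda$, applying Lemma \ref{lem:neighbours} along a shortest lattice path from $i$ to $z$ gives
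\[
|\nabla_dX(i)-G_z(i)|\le\kappa(i)+|G_i(i)-G_z(i)|\le C\hat\kappa(z)\qquad\text{if }|i-z|_\infty\le r_0+N .
\]
The field $G_z$ is bounded and has mean $R(z)U_{l(z)}$ over every lattice cube with $N$ sites per side. Thus, for $|i-z|_\infty\le r_0$,
\[
|\nabla_d\overline X(i)-R(z)U_{l(z)}|\le C\hat\kappa(z),\qquad
|\nabla_dX(i)|+|\overline X(i)-X(i)|\le C(1+\hat\kappa(z)).
\]
Interpolation is linear and reproduces affine maps, and up to translation there are only finitely many simplices. Hence, on $q_z$,
\begin{equation}\label{eq:cube}
|\nabla v_m-R(z)U_{l(z)}|\le C\hat\kappa(z),\qquad|\nabla u_m|+m|v_m-u_m|\le C(1+\hat\kappa(z)).
\end{equation}

\smallskip
\emph{Step 3: Conclusion.}
The first estimate in \eqref{eq:cube} and \eqref{eq:sum} give
\[
\sum_l\int_V\chi_{l,m}\dist^p(\nabla v_m,SO(n)U_l)\,dx\le Cm^{-1}.
\]
So Proposition \ref{prop:cont} applies to $v_m$. Along a subsequence, $v_m-c_m\to u$ in $W^{1,p}_{loc}(\Omega)$, and $u$ has the asserted regularity and structure. By the second estimate in \eqref{eq:cube} and \eqref{eq:sum}, $\nabla u_m$ is bounded in $L^p(V)$ and $u_m-v_m\to0$ in $L^p(V)$. Therefore $u_m-c_m\rightharpoonup u$ in $W^{1,p}_{loc}(\Omega)$.
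\end{proof}

\end{document}
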